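\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof: }}{\hfill$\square$\medskip}
\title{The Forests of the Octagonal PETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz proved that the limit set of an octagonal PET with irrational parameter is either a Cantor set or a finite forest. We identify the forests. Every component is a comb with $0,1,2,3,4,6,8$ or $12$ teeth, and all eight combs occur. We give a formula for the number of components of each type. We also classify the forests up to homeomorphisms of the plane.
\end{abstract}

\section{Introduction}

\subsection{Background}

A polygon exchange transformation, or PET, cuts a polygon into finitely many pieces and rearranges them by translations. Often the periodic points fill out infinitely many tiles, which accumulate on a fractal set. There are few families in which this set can be studied at every parameter. One is Hooper's family [{\bf H}]. Another is Schwartz's family of octagonal PETs, the subject of the papers [{\bf S1}], [{\bf S2}] and the monograph [{\bf S3}]. Here we finish the topological classification of the limit sets that was begun in [{\bf S2}].

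\subsection{Construction of the PET}

For $s>0$ let $F_1=\{|y|\le s,\ |x-y|\le 1\}$, and let $F_2$ be its rotation by $\pi/2$. Let $L_1$ be the lattice generated by $(2,0)$ and $(2s,-2s)$, and $L_2$ the lattice generated by $(0,2)$ and $(2s,2s)$. Almost every point of $F_1$ is moved into $F_2$ by a unique vector of $L_2$, and then back into $F_1$ by a unique vector of $L_1$. This defines the PET on $X_s=F_1$.

The {\it tiles} are the maximal convex polygons on which all iterates are defined and periodic. We take them closed, and call the tiling $\Delta_s$. The {\it trivial tile} is $F_1\cap F_2$. The {\it limit set} $\widehat\Lambda_s$ consists of the points all of whose neighborhoods meet infinitely many tiles.

From now on $s\in(0,1)$ is irrational. Let $S_s$ be the part of $\widehat\Lambda_s$ to the left of the trivial tile. Then $\widehat\Lambda_s$ is the disjoint union of $S_s$ and $-S_s$.

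\subsection{Prior Results}

Let $R(s)=1-s$ for $s>1/2$, and let $R(s)$ be the fractional part of $1/(2s)$ for $s<1/2$. The next result combines the tiling theorem of [{\bf S1}] with the main theorem of [{\bf S2}]. See also [{\bf S3}].

\begin{theorem}[Schwartz]\label{old}
The tiles are squares and semi-regular octagons, and their union is dense.
\begin{enumerate}
\item If $R^n(s)<1/2$ for all $n\ge0$, then all tiles are squares and $S_s$ is an arc.
\item If $R^n(s)>1/2$ for only finitely many $n$, then $S_s$ is a finite forest.
\item Otherwise $S_s$ is a Cantor set.
\end{enumerate}
\end{theorem}

This leaves open which forests appear. In [{\bf S2}, \S5.1] there is a lower bound for the number of components. There is also a remark, without proof, that $S_s$ is a letter Y when $s$ is the only point of its orbit exceeding $1/2$. We know of no more precise result, and in particular of no bound on the complexity of a component.

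\subsection{The Forests}

The {\it comb} $C_m$ is an arc with $m$ disjoint arcs attached by their ends at $m$ distinct interior points. Thus $C_0,C_1,C_2$ are the letters I, Y, H. We write disjoint unions of combs as formal sums.

\begin{theorem}[Main]
Suppose that $R^n(s)>1/2$ for only finitely many $n$.
\begin{enumerate}
\item Every component of $\widehat\Lambda_s$ is homeomorphic to a comb $C_m$ with
$$m\in\{0,1,2,3,4,6,8,12\}.$$
\item The homeomorphism type of $S_s$ is given by Equation \ref{formula} below. Each of the eight combs occurs for some $s$.
\item As $s$ varies, exactly twelve plane trees occur as components, up to homeomorphisms of the plane. Two of these limit sets are related by a homeomorphism of the plane if and only if they have the same number of components of each of the twelve types. These numbers are computed in \S7.
\end{enumerate}
\end{theorem}

With the Cantor set case of Theorem \ref{old}, this determines $\widehat\Lambda_s$ up to homeomorphism for every irrational $s$.

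To state the formula, start with $(p,q)=(\min(s,1-s),|1-2s|)$. Repeatedly apply the middle column of the following table, and record the digits.
$$\begin{array}{c|c|c|c}
\text{digit}&\text{condition}&\text{new }(p,q)&\text{new }(x,y,z)\\ \hline
1&q>2p&(p,\ q-2p)&(x,\ y+2x+2z,\ z)\\
2&p<q<2p&(q-p,\ 2p-q)&(3x+2y+2z,\ -y,\ -z)\\
3&q<p&(p-q,\ q)&(x,\ y,\ z+2x+2y)
\end{array}$$
We call the sequence of digits the {\it expansion} of $(p,q)$, or of $s$. In the coordinate $p/(p+q)$ this is Romik's algorithm [{\bf Ro}]. For the parameters in the Main Theorem the expansion has the form
$$w_1\,2\,w_2\,2\cdots w_k\,2\,w_\infty,$$
where the words $w_j$, possibly empty, contain no $2$. (See Lemma \ref{digits}.) The part before $w_\infty$ is the {\it head}. Let $d_j\in\{0,1,2\}$ be the number of different digits in $w_j$.

Put $\chi=1$ if $s<1/2$ and $\chi=0$ otherwise. Start with $(x_0,y_0,z_0)=(1-\chi,\chi,0)$ and apply the last column of the table digit by digit. Let $(x_j,y_j,z_j)$ be the vector just after the $j$th digit $2$. Set
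$$\alpha_j=|y_j|-\chi,\qquad \beta_j=|z_j|,\qquad v_0=1-\chi,\qquad v_j=x_j-\chi\quad(j\ge1),$$
and $v_j=0$ for $j<0$. Let $G_0=v_0C_1$. For $j\ge 1$, writing $[\,\cdot\,]$ for the indicator of a condition, define
\begin{align*}
\lambda_j&=\alpha_{j-1}[1\notin w_j]+\beta_{j-1}[3\notin w_j],\\
e_j&=\alpha_j+\beta_j-\lambda_j-d_jv_{j-1},\\
r_j&=v_j-(2+d_j)v_{j-1}-2e_j,\\
G_j&=\lambda_jC_{4+2d_j}+(v_{j-1}-2\lambda_j)C_{2+d_j}+e_jC_2+r_jC_1 .
\end{align*}
Let $G_j^{(2)}$ be the result of replacing each $C_m$ in $G_j$ by $C_{2m}$. The formula is
\begin{equation}\label{formula}
S_s\cong\begin{cases}
C_{1-\chi}&k=0,\\
(\alpha_k+\beta_k+2\chi)\,C_0+(v_0+\dots+v_{k-3})(C_2-2C_1)+H&k\ge1,
\end{cases}
\end{equation}
where the sum of the $v_j$ is empty for $k\le2$, and
$$H=\begin{cases}
G_k+v_{k-2}(C_2-2C_1)&d_k=2,\\
G_k+v_{k-2}(C_4-C_3-C_1)&d_k=1,\\
G_{k-1}^{(2)}+r_kC_1&d_k=0.
\end{cases}$$
For instance, $s=(14+37\sqrt3)/(17+45\sqrt3)$ has head $12322$, and
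\begin{equation}\label{example}
S_s\cong 12C_0+19C_1+11C_2+3C_4+3C_6+2C_{12}.
\end{equation}
Every finite word ending in $2$ is a head, for both values of $\chi$. So Equation \ref{formula} also lists all the forests that occur.

\begin{corollary}\label{number}
When $1\le k<\infty$, the set $S_s$ has $v_k$ branch points and
$2\chi+v_k-v_{k-1}-\dots-v_0$ components. Every positive even integer is the number of components of some $\widehat\Lambda_s$.
\end{corollary}

In \S2 we state the symmetries that we take from Schwartz's work. His proofs of these are computer-assisted, and we need no further machine calculation. In \S3 we turn the symmetries into a rule for subdividing one polygon, the dart. In \S4 we show that what remains after each generation of octagons is made from nine shapes, and we find where these touch. The three statements of the Main Theorem are proved in \S5, \S6 and \S7.

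\section{Preliminaries}

\subsection{Known Symmetries}

We move the bottom left vertex of $X_s$ to the origin and allow rescaling. For $s=h/a$ this turns $\Delta_s$ into a tiling $\Delta(a,h)$ of the parallelogram $\{0\le y\le h,\ 0\le x-y\le a\}$. The trivial tile $\Theta(a,h)$ is cut out by
$$a/2\le x\le a/2+h,\qquad h\le x+y\le a+h.$$
For $h<a$, let $Y(a,h)$ be the closed region to its left. A polygon is {\it clean} if its boundary meets the interior of no tile.

We use four facts. They are proved in [{\bf S1}] and summarized in [{\bf S2}, \S\S2.4--2.7]. We have only changed coordinates.
\begin{description}
\item[F1.] Reflection in the bisector of the angle at the origin carries $\Delta(a,h)$ to $\Delta(\sqrt2h,a/\sqrt2)$.
\item[F2.] If $a/2<h<a$, then $\Delta(a,h)$ and $\Delta(a,a-h)$ agree on $Y(a,a-h)$, which is clean for both.
\item[F3.] If $h<a$, then $\Theta(a,h)$ is a tile of $\Delta(a+2h,h)$, and this tiling agrees with $\Delta(a,h)$ on $Y(a,h)$.
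\item[F4.] If $a/2<h<a$, then the triangles $A,B,P,Q$ defined below are clean. The tiling of each is invariant under reflection in its axis.
\end{description}
F1 is the Inversion Lemma, F2 is the renormalization theorem for $s>1/2$, and F4 is bilateral symmetry. For $h<a/2$, F3 is the Insertion Lemma. For $h>a/2$ it is the renormalization theorem at $h/(a+2h)\in(1/4,1/3)$, combined with F1.

\subsection{Darts}

Given $p,q>0$ with irrational ratio, put
$$a=2p+q,\qquad h=p+q,\qquad \ell=a/2.$$
The {\it dart} is $D=Y(a,h)$, tiled by $\Delta(a,h)$. It has three acute vertices, called {\it tips}, and one reflex corner:
$$O=(0,0),\qquad E=(h,0),\qquad N=(\ell,\ell),\qquad M=(\ell,q/2).$$
Define
\begin{align*}
P&=\{0\le y\le x\le\ell\},& Q&=\{x\ge\ell,\ y\ge0,\ x+y\le h\},\\
B&=\{0\le y\le x,\ x+y\le h\},& A&=\{y\le x\le\ell,\ x+y\ge h\}.
\end{align*}
These are right isosceles triangles, and $D=P\cup Q=B\cup A$. We also put $K=P\cap B$. The reflection in the axis of a triangle $Z$ is called $\sigma_Z$. For example,
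$$\sigma_B(x,y)=(h-x,y),\quad \sigma_P(x,y)=(\ell-y,\ell-x),\quad \sigma_Q(x,y)=(y+\ell,x-\ell).$$
For each of the four triangles $Z$ we have a tiled polygon $W_Z=D\cup\sigma_ZD$, called a {\it double dart}. We also use the trapezoids
$$U=P\cap\{y\le p\},\qquad V=B\cap\{x-y\le q\}.$$
By F2, $U$ is the tiled polygon $Y(a,p)$. So, for the starting pair in \S1.4, the left half of $X_s$ is $D$ if $s>1/2$ and $U$ if $s<1/2$.

A {\it copy} of a tiled polygon is its image, tiles included, under an isometry that preserves the pair of coordinate directions. Copies of $P,Q,W_P,W_Q$ are of {\it box kind}, and copies of $B,A,W_B,W_A$ are of {\it diamond kind}. For a tiled polygon $Z$, let $\Lambda(Z)$ be the set of points all of whose neighborhoods meet infinitely many tiles of $Z$. This operation commutes with finite unions. Tips lie in $\Lambda(D)$, because no tile has an acute angle.

The reflection in F1 replaces $(p,q)$ by $(q/\sqrt2,\sqrt2p)$. It interchanges
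$$P\leftrightarrow B,\quad Q\leftrightarrow A,\quad U\leftrightarrow V,\quad E\leftrightarrow N,$$
as well as the two kinds and the digits $1$ and $3$. Every statement below therefore has a {\it dual}, which we use freely.

The {\it seam} is the segment $\Sigma=P\cap Q$. Let
$$\Omega=B\cap\{\ell-p\le x\le \ell\}\subset K,\qquad \gamma=\sigma_P\sigma_B .$$
Thus $\gamma(x,y)=(\ell-y,\,x-\ell+p)$. By F4, $\gamma$ respects the tiling on $Q\cup\Omega$. We have
\begin{equation}\label{gamma}
\gamma Q=P\cap\{y\ge p\},\qquad \gamma\Omega=U\cap\{x+y\ge p\},\qquad \gamma M=(p,p),
\end{equation}
and $\gamma\Sigma$ is the top side of $U$.

\subsection{The Expansion}

No expansion ends in a constant string of $1$'s or of $3$'s.

\begin{lemma}\label{digits}
The number of $2$'s in the expansion of $s$ equals the number of $n\ge1$ with $R^n(s)>1/2$. Every finite word can be continued, without using $2$, to an expansion.
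\end{lemma}

\begin{proof}
If $s>1/2$, then $s$ and $R(s)$ have the same expansion. So assume $s<1/2$, and put $r=R(s)$. We start with $q/2p=1/(2s)-1$. After the initial run of $1$'s we have $q/2p=r$.

If $r<1/2$, the next digit is $3$, and the dual of the new pair is proportional to $(r,1-2r)$. If $r>1/2$, the next digit is $2$, and the dual of the new pair is proportional to $(1-r,2r-1)$. In both cases we have reached the starting pair of $\min(r,1-r)$. Now iterate.

For the second claim, $(\sqrt3-1)/2$ is fixed by $R$, so its expansion has no $2$. Each of the three branches maps onto all positive pairs, so any digit can be prepended to any expansion.
\end{proof}

\section{The Pattern of Splitting}

\subsection{One Digit}

Primes denote the objects attached to the pair $(p',q')$ reached after one digit. The first part of the next lemma is a one-layer version of the Filling Lemma of [{\bf S2}]. Self-similar splittings like the second part are familiar from outer billiards on the regular octagon [{\bf S4}], [{\bf Ru}].

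\begin{lemma}[Splitting]
The following are decompositions of tiled polygons.
\begin{enumerate}
\item If the first digit is $1$, then $D$ consists of $D'+(p,p)$, the trapezoids $U'$ and $\sigma_BU'$, and the square tile $[\ell-p,\ell]\times[0,p]$. Moreover $M=M'+(p,p)$, $A=A'+(p,p)$ and $Q=\sigma_BP'$.
\item If the first digit is $2$, then $D$ consists of the octagonal tile $\Theta(q,p)$ and the darts $D'$, $\sigma_BD'$, $\sigma_PD'$. The first dart is disjoint from the others. These meet only at $M$, which is the $N$-tip of $\sigma_BD'$ and the $E$-tip of $\sigma_PD'$. Moreover $Q=\sigma_BP'$ and $A=\sigma_PB'$.
\end{enumerate}
The digit $3$ is described by the dual of (1), with translation vector $(q,0)$.
\end{lemma}

\begin{proof}
The map $\sigma_P\sigma_B\sigma_Q\sigma_B$ is translation by $(p,p)$. By F4 it carries the tiles of $\sigma_BQ=P\cap\{x\le\ell-p\}$ onto those of $P\cap\{y\ge p\}$. Hence, for every pair $(p,q)$:
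\begin{quote}
$(*)$ The tiles of $P$ are those translates $\tau+n(p,p)$ that lie in $P$, where $n\ge0$ and $\tau$ is a tile of $U$.
\end{quote}

Suppose the digit is $1$. By F2 and F3, $U$ consists of $U'$ and the stated square. We have $p'=p$, and $P'=P\cap\{x\le\ell-p\}$ as polygons. Applying $(*)$ to $D$ and to $D'$, we see that the two tilings agree on $P'$. So $P\cap\{y\ge p\}=P'+(p,p)$ and $Q=\sigma_BP'$, tiles included. Finally, $Q$ is the union of $\sigma_BU'$ and
$$\sigma_B(P'\cap\{y\ge p\})=\sigma_B\big(\sigma_{B'}Q'+(p,p)\big)=Q'+(p,p).$$

Suppose the digit is $2$. Then $(a',h')=(q,p)$. By F2 and F3, $D$ contains $D'$ and the tile $\Theta(q,p)$. This octagon is invariant under $\sigma_B$ and $\sigma_P$. Since $D'\subset K$, F4 gives the other two darts.

The dart $D'$ lies in $\{x\le p,\ x+y\le q\}$. The dart $\sigma_BD'$ lies in $\{x\ge q,\ y\le q/2\}$, and reaches height $q/2$ only at $M$. The dart $\sigma_PD'$ lies in $\{x+y\ge2p,\ y\ge q/2\}$. This gives the claims about intersections.

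With $c=p-q/2\in(0,p/2)$, the areas of the octagon, of $D'$ and of $D$ are
\begin{equation}\label{areas}
p^2-2c^2,\qquad p^2/2-pc+c^2,\qquad 5p^2/2-3pc+c^2 .
\end{equation}
So the four pieces fill $D$. The formulas for $Q$ and $A$ follow by comparing vertices.
\end{proof}

\begin{lemma}[Corner]
If the expansion has finitely many $2$'s, then the point $(\ell,0)$ is in neither $\Lambda(P)$ nor $\Lambda(Q)$.
\end{lemma}

\begin{proof}
This point is the right-angled vertex of both triangles. For the digits $1,2,3$, the right angle of $P$ is filled respectively by a square tile, a copy of $Q'$, and a copy of $P'$. The right angle of $Q$ is that of a copy of $P'$, $P'$, and $Q'$. After the last $2$ there are infinitely many $1$'s, so we eventually reach a square tile.
\end{proof}

\subsection{Expansions without the Digit 2}

\begin{lemma}[Tripod]
Suppose the expansion has no $2$. Then $\Lambda(K)$, $\Lambda(Q)$, $\Lambda(A)$ are arcs joining $M$ to $O$, $E$, $N$ respectively. They are disjoint except at $M$.
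\end{lemma}

\begin{proof}
The Splitting Lemma gives nested darts $D=D_0\supset D_1\supset\cdots$ with common reflex corner $M$. Both digits occur infinitely often, so $p$ and $q$ tend to $0$ and the darts shrink to $M$.

A digit $3$ leaves the seam unchanged. A digit $1$ removes its lowest portion, which is the right side of a square tile in $K$. Hence $\Lambda(K)\cap\Sigma\subset\{M\}$. By Equation \ref{gamma}, $\Lambda(U)$ meets the top side of $U$ at most in $(p,p)$. (Compare the Shield Lemma of [{\bf S2}].)

By Theorem \ref{old} and Lemma \ref{digits}, $\Lambda(U)$ is an arc and the tiles of $U$ are squares. The arc contains $O$ and $(p,p)$, since finitely many squares cannot fill the angles of $U$ there. We claim that these are its endpoints.

Prepend the digit $1$ to the expansion. The new triangle $P$ contains $U$ and $U+(p,p)$. Now prepend $3$. The new trapezoid contains a translate of that triangle, and its limit set is again an arc. So $\Lambda(U)$ and $\Lambda(U)+(p,p)$ lie in a common arc. They meet exactly in $(p,p)$, which must be an endpoint of both. This proves the claim.

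Passing from $D_i$ to $D_{i+1}$ removes a square and two disjoint trapezoids, whose limit sets are arcs. One arc lies in $K$ and joins the $O$-tips of $D_i$ and $D_{i+1}$. For digit $1$, the other lies in $Q$ and joins the $E$-tips. For digit $3$, it lies in $A$ and joins the $N$-tips. The third tip does not move. Each arc meets $D_{i+1}$ only at its endpoint, and contains only one tip of $D_i$. So the arcs line up into three disjoint paths converging to $M$.
\end{proof}

We call the three arcs the {\it $O$-leg}, {\it $E$-leg} and {\it $N$-leg}. They leave $M$ in this counterclockwise order.

\begin{corollary}\label{terminal}
Suppose the expansion has no $2$. The limit set of each of the four triangles is $C_0$, that of $D$ is $C_1$, and that of each double dart is $C_2$. The edge between the two branch points runs along the $O$-legs in $W_P$ and $W_B$, the $E$-legs in $W_Q$, and the $N$-legs in $W_A$. The other legs end in leaves.
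\end{corollary}

\begin{proof}
The first two claims follow from $P=K\cup A$ and $B=K\cup Q$.

In $W_P$ we attach $\sigma_P\Lambda(Q)$ to $\Lambda(P)$ at the single point $\sigma_PM=(p,0)$. This point is interior to the $O$-leg. In $W_Q$ we attach $\sigma_Q\Lambda(P)$, by an interior point, to $\Lambda(Q)$ at $\sigma_QM=E$. In both cases the two outer triangles meet only at $(\ell,0)$, and the Corner Lemma applies. The other cases are dual.
\end{proof}

\section{Geometric Lemmas}

\subsection{Cells}

In this chapter the expansion has finitely many $2$'s and begins with a {\it block} $w2$, where $w$ contains no $2$. Bars denote the objects attached to the pair reached after the block. In particular $\bar D$ has its $O$-tip at the origin. Note that $\bar\ell<\bar h\le p$, so $\bar D\subset U$.

After the digits of $w$, the Splitting Lemma leaves an {\it inner dart} with reflex corner $M$. It splits into an octagon and three copies of $\bar D$. Let $\epsilon$ be the copy whose $N$-tip is $M$, and $\nu$ the copy whose $E$-tip is $M$. Both are mirror images of $\bar D$, and $\nu$ lies in $P\cap\{y\ge q/2\}$.

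The seam cuts $\epsilon$ into a copy of $\bar P$ lying in $Q$ and a copy $\theta$ of $\bar Q$ lying in $P$. The triangle $\theta$ has its right angle at $M-(0,\bar\ell)$. Its legs point up and left and have length $\bar h-\bar\ell<\min(\bar\ell,p)$. Hence $\theta\subset\Omega$, and $\theta$ misses both $M$ and the line $y=x$.

For a tiled polygon $Z$, let $Z^*$ be the closure of the union of those tiles of $Z$ whose area is less than that of this octagon. Then $\Lambda(Z^*)=\Lambda(Z)$. The squares produced by the digits of $w$ are larger than the octagon. By Equation \ref{areas}, all tiles of $\bar D$ are smaller. The {\it cells} of $Z^*$ are the closures of the components of its interior.

\subsection{The Block Lemma}

\begin{lemma}[Block]
The following statements and their duals hold.
\begin{enumerate}
\item The darts $\bar D$, $\sigma_B\bar D$, $\sigma_P\bar D$ are cells of $D^*$. Every other cell is a copy of $\bar Q$ or $\bar W_P$, which requires $1\in w$, or a copy of $\bar A$ or $\bar W_B$, which requires $3\in w$.
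\item The cells $\Gamma_E\supset\epsilon$ and $\Gamma_N\supset\nu$ meet exactly in $M$. No other two cells meet.
\item If $1\notin w$, then $\Gamma_E=\epsilon=\sigma_B\bar D$. If $1\in w$, then $\Gamma_E$ is a copy of $\bar W_P$, made of $\epsilon$ and a triangle in $Q$, and it misses the line $y=0$.
\end{enumerate}
\end{lemma}

We prove this together with the next lemma. Let $\Gamma$ be the closure of $\Gamma_E\setminus\theta$.

\begin{lemma}[Seam]
The following statements and their duals hold.
\begin{enumerate}
\item $P^*\cap Q^*$ consists of $M$ and a leg of $\theta$. The cells of $P^*$ and $Q^*$ are those of $D^*$, except that $\Gamma_E$ is cut into $\theta$ and $\Gamma$. If $1\notin w$, then $\Gamma=Q$ is a copy of $\bar P$. If $1\in w$, then $\Gamma$ is a copy of $\bar D$.
\item $U^*$ meets the top side of $U$ exactly in a leg of
$$\gamma\theta=\sigma_{\bar P}\bar Q+(p,p).$$
This triangle is a cell of $U^*$, and the other cells of $U^*$ are cells of $P^*$.
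\item In each of $P^*$, $Q^*$, $U^*$ the cells are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deduce the Seam Lemma from the Block Lemma for the same $w$.

Going up $\Sigma$ on the side of $K$, we pass one square tile for each $1$ in $w$. Then comes the vertical leg of $\theta$, and then a side of the octagon, which fills the angle of $K$ at $M$. So $K^*\cap\Sigma$ is the leg of $\theta$. Also $A\cap\Sigma=\{M\}$. Thus $\Gamma_E$ is the only cell crossing $\Sigma$, and Part 3 of the Block Lemma gives Part 1. The cells of $P^*$ are disjoint because $M\notin\theta$. Those of $Q^*$ are disjoint because $\Gamma_N\subset P$.

Now apply $\gamma$ and Equation \ref{gamma}. The triangle $\gamma\theta$ has its right angle at $(p+\bar\ell,p)$, with legs pointing left and down. This is the stated position. Since $\theta$ misses the line $y=x$, its image misses the line $x+y=p$. So $\gamma\theta$ is a cell of $U^*$, disjoint from the others. No other cell of $U^*$ reaches the top side, so the others are cells of $P^*$. This proves the Seam Lemma.

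We prove the Block Lemma by induction on the length of $w$. For empty $w$ it is Part 2 of the Splitting Lemma. By duality we may then assume $w=1w'$. We have
$$D^*=\big(D'^*+(p,p)\big)\cup U'^*\cup\sigma_BU'^* .$$
The two trapezoids are disjoint, and each meets $D'+(p,p)$ only in its own top side.

By the Seam Lemma for $w'$, the set $U'^*$ meets this side only in a leg of the cell $\sigma_{\bar P}\bar Q+(p,p)$. That leg lies on the bottom of the cell $\bar D+(p,p)$, and the two cells merge into $\bar W_P+(p,p)$. The reflected merger takes place on the right. It involves the cell $\sigma_{B'}\bar D+(p,p)$ and a triangle in $Q$. Neither leg meets any further cell, by Part 2 for $w'$. So all other cells are unchanged, and no new intersections appear.

Two of the three darts of $D'^*+(p,p)$ have been absorbed. The third is $\sigma_{P'}\bar D+(p,p)=\sigma_P\bar D$. The cells of $U'^*$ are copies of $\bar Q$ or cells of $D'^*$. The only dart among them is $\bar D$, since $U'$ contains neither $E'$ nor $N'$. This proves Parts 1 and 2.

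If $1\notin w'$, the merger on the right absorbs $\epsilon$ and creates the double dart described in Part 3. It misses $y=0$ because its new triangle has legs shorter than $p$. If $1\in w'$, then $\Gamma_E$ is just translated by $(p,p)$. The cell $\Gamma_N$ is always just translated by $(p,p)$, and this preserves the dual of Part 3.
\end{proof}

\subsection{The Offspring Lemma}

The {\it nodes} of a dart or double dart are the one or two copies of $D$ that make it up. Triangles and trapezoids have no nodes. A node has an orientation, and the two nodes of a double dart have opposite orientations. We say that they are {\it linked}.

Each node $\delta$ contains copies $\epsilon(\delta)$ and $\nu(\delta)$ of $\epsilon$ and $\nu$. We call these its {\it children}. A {\it contact} is a point that belongs to the limit sets of two different cells.

\begin{lemma}[Offspring]
Let $Z$ be one of the four triangles, the dart, a double dart or a trapezoid. Then every cell of $Z^*$ is a copy of one of $\bar A,\bar B,\bar P,\bar Q,\bar D$ or of a barred double dart. The following statements and their duals hold, for each node $\delta$ of $Z$.
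\begin{enumerate}
\item The contacts in $Z^*$ are the reflex corners of the nodes of $Z$. The one belonging to $\delta$ lies in exactly two cells, as the $N$-tip of $\epsilon(\delta)$ and the $E$-tip of $\nu(\delta)$.
\item If $1\in w$, then $\epsilon(\delta)$ lies in a copy of $\bar W_P$ whose other node is not a child. If $1\notin w$ and $Z$ is a box double dart with nodes $\delta,\delta'$, then $\epsilon(\delta)\cup\epsilon(\delta')$ is a cell, and is a box double dart. Otherwise $\epsilon(\delta)$ is a cell.
\item Suppose $Z$ is not a diamond double dart. The cell containing the $N$-tip of $\delta$ is a dart, with its $O$-tip there and with orientation opposite to $\delta$. It is $\nu(\delta)$ if $3\notin w$, and is not a child if $3\in w$. If $Z=D$, the cell containing $O$ is $\bar D$, which is not a child.
\item If $1\in w$, all box cells of $Z^*$ are copies of $\bar Q$ or $\bar W_P$. Suppose $1\notin w$. For $Z=P,Q,W_P,W_Q$ there is exactly one box cell, a copy of $\bar Q,\bar P,\bar W_Q,\bar W_P$ respectively. For $Z=U$ the box cells are copies of $\bar Q$. For the other $Z$ there are none.
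\end{enumerate}
\end{lemma}

\begin{proof}
The Block and Seam Lemmas cover everything but the double darts. By duality it suffices to check the statements and their duals for $Z=D\cup\sigma D$, where $\sigma=\sigma_P$ or $\sigma_Q$.

Here $Z$ consists of three triangles glued along $\Sigma$ and $\sigma\Sigma$. The second seam, which contains $\sigma M$, lies in the line $y=0$. The outer triangles meet only at $(\ell,0)$, which the Corner Lemma excludes from their limit sets. By the Seam Lemma, we get the cells of $Z^*$ from those of the three triangles by joining $\theta$ to $\Gamma$ and $\sigma\theta$ to $\sigma\Gamma$. The only contacts are $M$ and $\sigma M$.

Suppose $1\in w$. Then $\theta$ and $\Gamma$ miss the line $y=0$, while $\sigma\theta$ and $\sigma\Gamma$ meet it. So the two gluings involve four different cells, and produce $\Gamma_E$ and $\sigma\Gamma_E$. The cell $\Gamma_E$ does not contain $\sigma M$, so its second node is not a child.

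Suppose $1\notin w$. Then $\theta$ sits in the right angle of $P$, so $\sigma_P\theta=\theta$. Also $\Gamma=Q=\sigma_Q\Gamma$. So three triangles merge into the single cell $\epsilon\cup\sigma\epsilon$. It is a copy of $\bar W_Q$ if $\sigma=\sigma_P$, and of $\bar W_P$ if $\sigma=\sigma_Q$.

Finally, $\Gamma_N\subset\nu\cup A$ and $\sigma_P\bar D$ both miss the line $y=0$. They therefore remain cells of $Z^*$ and do not contain $\sigma M$. This gives the dual of Part 2, and Part 3. All cells not affected by the two gluings are copies of cells of $D^*$, which gives Part 4 and its dual.
\end{proof}

\section{Proof of Statement 1}

\subsection{Clusters}

When $k=0$, the set $S_s$ is $C_0$ or $C_1$, by Theorem \ref{old} and the Tripod Lemma. Assume $k\ge1$.

The one cell of {\it level} $0$ is $D$ if $s>1/2$, and $U$ if $s<1/2$. The cells of level $j$ are the cells of the sets $Z^*$, where $Z$ has level $j-1$ and the block is $w_j2$. At each level, $S_s$ is the union of the limit sets of the cells.

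By the Offspring Lemma, each node of level $j-1$ creates one contact at level $j$. We say that this contact has {\it generation} $j$. It remains a contact at all later levels, and there are no other contacts.

Join two nodes of level $j$ if they are linked, or if they are the two children at a contact of generation $j$. Call the components of this graph the {\it clusters} of level $j$. Say that a double dart of level $j-1$ {\it survives} if it is of box kind and $1\notin w_j$, or of diamond kind and $3\notin w_j$.

\begin{lemma}\label{clusters}
For $j\ge1$, the clusters of level $j$ are paths. Each surviving double dart gives a cluster with $4+2d_j$ nodes. Each node of level $j-1$ outside the surviving double darts gives a cluster with $2+d_j$ nodes. Every other cluster is a single dart or a single double dart.
\end{lemma}

\begin{proof}
The nodes having a contact of generation $j$ are the children, and they come in pairs $\epsilon(\delta),\nu(\delta)$. Apply Part 2 of the Offspring Lemma and its dual. Each different digit in $w_j$ extends the pair, at one end, by a linked node that is not a child. The only other links at children are those that join the two pairs in a surviving double dart. These use an end that has not been extended.
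\end{proof}

A survivor forces $d_j\le1$. So every cluster has $1,2,3,4$ or $6$ nodes.

\subsection{The Older Contacts}

\begin{lemma}\label{older}
At level $j$, a contact of generation less than $j$ is the common $O$-tip of two cells that are darts. If the generation is less than $j-1$, neither dart is a child.

If the generation is $j-1$, let $\delta_1=\epsilon(\delta)$ and $\delta_2=\nu(\delta)$ be the nodes that meet there at level $j-1$. Then the two darts have the same orientation. The one in $\delta_1$ is $\nu(\delta_1)$ if $3\notin w_j$, and the one in $\delta_2$ is $\epsilon(\delta_2)$ if $1\notin w_j$. In the other cases they are not children.
\end{lemma}

\begin{proof}
By Part 2 of the Offspring Lemma, $\delta_1$ is not in a diamond double dart and $\delta_2$ is not in a box double dart. So Part 3 and its dual apply. For older contacts, apply the last sentence of Part 3 repeatedly.
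\end{proof}

At level $k$ the remaining expansion has no $2$, so Corollary \ref{terminal} describes the limit set of every cell. Each contact identifies a leaf in one cell with a leaf in another. Hence every triangle gives a component $C_0$, and the nodes correspond to the branch points of $S_s$, all of order $3$. Two branch points are adjacent exactly when their nodes are linked or in contact. A component of this adjacency graph that is a path with $m$ nodes gives a comb $C_m$.

\begin{lemma}\label{assembly}
The components of the adjacency graph are obtained from the clusters of level $k$ as follows.
\begin{enumerate}
\item Each contact of generation at most $k-2$ joins two one-node clusters. If $d_k=2$, so does each contact of generation $k-1$.
\item If $d_k=1$, each contact of generation $k-1$ joins a one-node cluster to an end of a three-node cluster.
\item If $d_k=0$, the children of the nodes in an $m$-node cluster of level $k-1$ form a component, which is a path with $2m$ nodes. The nodes that are not children are one-node clusters.
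\end{enumerate}
No cluster is used by two of the contacts in (1) and (2).
\end{lemma}

\begin{proof}
A cell that is a dart but not a child is a one-node cluster, and it has just one $O$-tip. With Lemma \ref{older}, this gives Part 1.

For Part 2 we may assume that $w_k$ contains $3$ but not $1$. The contact joins a one-node cluster to $\epsilon(\delta_2)$. Since $\delta_2$ is not in a box double dart, $\epsilon(\delta_2)$ is an end of a three-node cluster. It is the only node of that cluster that is a cell by itself, so no other old contact uses the cluster.

For Part 3, each node $\delta$ of level $k-1$ becomes an adjacent pair $\epsilon(\delta),\nu(\delta)$. A box link becomes a link between the two $\epsilon$'s, and a diamond link becomes a link between the two $\nu$'s. A contact of generation $k-1$ between $\delta_1$ and $\delta_2$ joins $\nu(\delta_1)$ to $\epsilon(\delta_2)$. A link at $\delta_1$ can only be of box kind, and a link at $\delta_2$ only of diamond kind. So the two edges at any node pass to different children, and we get a path. By Part 4 of the Offspring Lemma and its dual, there are no further double darts at level $k$.
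\end{proof}

So every path has $1,2,3,4$ or $6$ nodes, or twice one of these numbers. This proves Statement 1.

\section{Proof of Statement 2}

\subsection{Counting the Cells}

\begin{lemma}\label{count}
Level $j$ has $v_j$ nodes, $\alpha_j$ box double darts and $\beta_j$ diamond double darts. For $j\ge1$ it has $\alpha_j+\beta_j+2\chi$ triangles. The box double darts are copies of $W_P$ if $y_j<0$, and of $W_Q$ if $y_j>0$. The diamond double darts are copies of $W_B$ if $z_j<0$, and of $W_A$ if $z_j>0$.
\end{lemma}

\begin{proof}
Level $0$ is clear. Assign weights
$$\omega(P)=(\tfrac12,\tfrac12,0),\quad \omega(Q)=(\tfrac12,-\tfrac12,0),\quad \omega(B)=(\tfrac12,0,\tfrac12),\quad \omega(A)=(\tfrac12,0,-\tfrac12).$$
The weight of a dart or double dart is the sum of the weights of its two or three triangles. Thus $\omega(D)=(1,0,0)$. Put $\omega(U)=\omega(P)-\omega(Q)$ and $\omega(V)=\omega(B)-\omega(A)$. Let $\omega(Z^*)$ be the total weight of the cells of $Z^*$.

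Every merger in \S4 preserves total weight. This includes the gluing $P=U\cup\gamma Q$, which joins $\gamma\theta$ to $\gamma\Gamma$. So $\omega(Z^*)$ is a linear function of $\omega(Z)$, determined by the cases $Z=D,Q,A$. By the Splitting Lemma, the three digits replace these polygons as follows:
$$\begin{array}{c|ccc}
&D&Q&A\\ \hline
1&D'+2U'&P'&A'\\
2&3D'&P'&B'\\
3&D'+2V'&Q'&B'
\end{array}$$
On weights, these are the three linear maps of \S1.4. By induction, the total weight at level $j$ is $(x_j,y_j,z_j)$.

Let $\kappa$ be the number of box triangles minus the number of box double darts. A gluing along a copy of $\Sigma$, or of the top of $U$, lowers $\kappa$ by $2$. The dual gluings leave it unchanged. We claim that
$$\kappa(D^*)=0,\qquad\kappa(Q^*)=1,\qquad\kappa(A^*)=0.$$
For any given block, these equations imply $\kappa(P^*)=1$, $\kappa(U^*)=2$ and $\kappa(B^*)=\kappa(V^*)=0$. So the claim follows from the table by induction on the length of $w$. For instance, the digit $1$ gives $\kappa(D^*)=0+2(2-2)$.

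It follows that $\kappa(Z^*)=\kappa(Z)$ for triangles, darts and double darts. Hence $\kappa=2\chi$ at every level $j\ge1$. Dually, diamond triangles and diamond double darts are equally numerous.

By Part 4 of the Offspring Lemma and induction, the box cells at a given level are either all copies of $Q$ and $W_P$, or all copies of $P$ and $W_Q$. Each contributes $-1/2$ to $y_j$ in the first case, and $1/2$ in the second. No other cell contributes. So there are $2|y_j|$ box cells, of which $|y_j|-\chi$ are double darts and $|y_j|+\chi$ are triangles. The diamond cells are counted in the same way.

Finally, the first coordinate of the weight, minus the number of nodes, is $1/2$ for a triangle, $0$ for a dart and $-1/2$ for a double dart. So there are $x_j-\chi$ nodes.
\end{proof}

\subsection{The End of the Proof}

By Lemma \ref{count}, $\lambda_j$ double darts survive the $j$th block. By Lemma \ref{clusters}, the clusters containing children use $\lambda_j+d_jv_{j-1}$ double darts and $(2+d_j)v_{j-1}$ nodes. This leaves $e_j$ double darts and $r_j$ darts. So the coefficient of $C_m$ in $G_j$ is the number of $m$-node clusters of level $j$.

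There are $v_{j-1}$ contacts of generation $j$. Equation \ref{formula} now follows from Lemma \ref{assembly}.

For $s>1/2$, the heads $12$ and $1322$ give respectively
$$2C_0+2C_1+C_2+C_3,\qquad 8C_0+3C_1+3C_2+6C_4+C_8 .$$
With Equation \ref{example}, these exhibit all eight combs. This proves Statement 2.

\medskip\noindent{\bf Proof of Corollary \ref{number}:}
Level $k$ has $v_k+2\chi$ cells and $v_0+\dots+v_{k-1}$ contacts. The limit sets of the cells are trees, and their union is a forest. This gives the number of components.

Let $n\ge0$. For $s>1/2$, the heads $1^n2$ and $1^n22$ give $4n+2$ and $4n+5$ components in $S_s$. For $s<1/2$, the heads $3^n2$ and $23^n2$ give $4n+3$ and $4n+4$. The empty head gives one. \hfill$\square$

\section{Proof of Statement 3}

\subsection{Sign Words}

We use a standard consequence of the Schoenflies theorem. Two finite forests in the plane are related by an orientation-preserving homeomorphism of the plane if and only if some homeomorphism between them respects the cyclic orders at the branch points.

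So $C_0,\dots,C_3$ have one embedding each. For $m\ge4$, walk along the path of branch points of $C_m$. At each of the $m-2$ inner ones, record $+$ or $-$ according to the side on which the tooth lies. This word determines the embedding. Walking backwards reverses the word and changes all its signs, while reflecting the plane only changes the signs. Thus the embedding is equivalent to its mirror image exactly when the word is a palindrome.

Call a node of level $k$ {\it exceptional} if it lies in a copy of $W_Q$ or $W_A$.

\begin{lemma}\label{signs}
In each component, the exceptional inner nodes have their teeth on one side, and the other inner nodes have theirs on the other side.
\end{lemma}

\begin{proof}
By \S5, every inner node is a child, so the path runs through pairs $\nu(\delta),\epsilon(\delta)$. The two nodes of a pair have the same orientation.

Suppose we walk from $\nu(\delta)$ to $\epsilon(\delta)$. By Corollary \ref{terminal} and Lemma \ref{older}, the legs by which we enter and leave are $(O,E)$ at a non-exceptional $\nu(\delta)$, and $(N,O)$ at a non-exceptional $\epsilon(\delta)$. At an exceptional node they are $(N,E)$. The first two agree with the cyclic order $O,E,N$, and the third does not. This proves the lemma within one pair.

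When we pass to the next pair across a link, the orientation is reversed, and so is the order in which we visit $\nu$ and $\epsilon$. When we pass across a contact, both are preserved, by Lemma \ref{older}. In either case the sides remain the same.
\end{proof}

Write $\lambda_j=\lambda_j^-+\lambda_j^+$, assigning the term with $\alpha_{j-1}$ according to the sign of $y_j$, and the term with $\beta_{j-1}$ according to the sign of $z_j$. By Lemma \ref{count}, $\lambda_j^+$ counts the survivors that become copies of $W_Q$ or $W_A$ at level $j$.

The links that extend a pair in Lemma \ref{clusters} lie in copies of $W_P$ or $W_B$. An empty word $w_k$ interchanges $W_P$ with $W_Q$, and $W_B$ with $W_A$. We can therefore read the sign words from Lemmas \ref{clusters}, \ref{assembly} and \ref{signs}. Every $C_4$ has the word $++$. The larger components of $S_s$ are as follows, up to reflection.
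$$\begin{array}{l|l|l|l}
\text{case}&\text{word}&\text{number}&\text{example of a head}\\ \hline
d_k=1&{+}{+}{+}{+}&\lambda_k^-&12232\\
&{+}{-}{-}{+}&\lambda_k^+&1232\\ \hline
d_k=0,\ d_{k-1}=0&{+}{+}{-}{-}{+}{+}&\lambda_{k-1}^-&12222\\
&{+}{+}{+}{+}{+}{+}&\lambda_{k-1}^+&1222\\ \hline
d_k=0,\ d_{k-1}=1&{-}{-}{+}{+}&v_{k-2}-2\lambda_{k-1}&122\\
&{-}{-}{+}{+}{-}{-}{+}{+}{-}{-}&\lambda_{k-1}^-&122322\\
&{-}{-}{+}{+}{+}{+}{+}{+}{-}{-}&\lambda_{k-1}^+&12322\\ \hline
d_k=0,\ d_{k-1}=2&{+}{+}{-}{-}{+}{+}&v_{k-2}&1322
\end{array}$$
The last column gives a head for which the number is positive when $s>1/2$. We find three embeddings of $C_6$, two of $C_8$ and two of $C_{12}$. With $C_0,\dots,C_4$, this makes twelve plane trees. Their multiplicities in $\widehat\Lambda_s$ are twice those given by the table and Equation \ref{formula}.

\subsection{The Asymmetric Tree}

Only the tree ${-}{-}{+}{+}$ differs from its mirror image. It remains to count its two forms.

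\begin{lemma}\label{chiral}
If this tree occurs in $\widehat\Lambda_s$, then the numbers of its two mirror forms differ by exactly $2$.
\end{lemma}

\begin{proof}
In $S_s$, these components correspond to the nodes of level $k-2$ that are not in surviving double darts. The orientation of such a node determines the orientations of all the nodes in its component, and reversing it gives the mirror form.

Count nodes with signs, according to orientation. A double dart contributes $0$. If $Z$ is a triangle or a double dart, then $Z^*$ has a reflection symmetry and contributes $0$. By the Block and Seam Lemmas, $D^*$ contributes $1-1-1=-1$ and $U^*$ contributes $1$. So the signed count is $\pm1$ at every level that has a node. Discarding the surviving double darts does not change it. Finally, $-S_s$ is a rotated image of $S_s$, so the difference doubles.
\end{proof}

Suppose two limit sets have the same number of components of each of the twelve types. By Lemma \ref{chiral}, after possibly reflecting one of them, they also have the same number of each mirror form. They are then related by a homeomorphism of the plane. The converse is clear. This proves Statement 3.

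\section{References}

\noindent[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising from corner percolation}, Invent. Math. {\bf 191} (2013), 255--320.

\medskip\noindent[{\bf Ro}] D. Romik, {\it The dynamics of Pythagorean triples}, Trans. Amer. Math. Soc. {\bf 360} (2008), 6045--6064.

\medskip\noindent[{\bf Ru}] F. Rukhovich, {\it Outer billiards outside a regular octagon: periodicity of almost all orbits and existence of an aperiodic orbit}, Doklady Math. {\bf 98} (2018), 334--337.

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it The Octagonal PET I: Renormalization and Hyperbolic Symmetry}, arXiv:1209.2390.

\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it The Octagonal PET II: The Topology of the Limit Sets}, arXiv:1210.0179.

\medskip\noindent[{\bf S3}] R. E. Schwartz, {\it The Octagonal PETs}, Mathematical Surveys and Monographs {\bf 197}, Amer. Math. Soc. (2014).

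\medskip\noindent[{\bf S4}] R. E. Schwartz, {\it Outer Billiards, Arithmetic Graphs, and the Octagon}, arXiv:1006.2782.

\end{document}
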